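# Sharp degree bounds for nested toric fibre products and Markov random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Draisma and Oosterhof proved, without an explicit bound, that iterated toric fibre products over a common base are defined in bounded degree. We extend this to products nested along trees of bounded height and give explicit bounds. In their setting we determine the logarithm of the optimal bound up to a factor depending only on the size of the base. We show that the largest Markov degree of a graph of tree-depth $h$ with $d$ states per vertex is $\exp\exp(d^{h^2/2+O(h)})$. For $d\ge4$, a subgraph-closed class has bounded Markov degree if and only if its cycles have bounded length. We also disprove two conjectures of Develin and Sullivant.

## 1. Introduction

Write $\mathbb N=\{0,1,\dots\}$, $|x|$ for the $\ell_1$-norm, and $\Lambda(m)=\operatorname{lcm}(1,\dots,m)$. We use the bounds $2^{m-1}\le\Lambda(m)\le3^m$ [Fa, Ha].

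Let $K$ be a field and $\Sigma$ a finite set. A Zariski-closed set $X\subseteq K^\Sigma$ is *Hadamard-stable* if it contains the all-one vector and is closed under coordinatewise multiplication. Toric varieties, meaning closures of subtori, are examples. For $x,y\in\mathbb N^\Sigma$ write $x\sim y$ if $p^x=p^y$ for all $p\in X$. Distinct characters of a monoid are linearly independent, so the corresponding binomials span the ideal of $X$.

A *move* is a pair $u\sim u'$. It has degree $\max(|u|,|u'|)$ and takes $u+w$ to $u'+w$ for any $w\in\mathbb N^\Sigma$. As is standard, the ideal of $X$ is generated in degree at most $D$ if and only if all pairs $x\sim y$ are joined by sequences of moves of degree at most $D$.

For a graph $G=(V,E)$ with state set $\{0,\dots,d-1\}$ at each vertex, a *table* is a multiset of joint states. The graphical model is the toric variety for which $x\sim y$ means that the tables $x,y$ have the same marginal on every clique. The equivalence classes are called *fibres*. The least $D$ as above is the *Markov degree* $\mu_d(G)$.

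### Previous results

Draisma and Oosterhof [DO] proved that, for fixed Hadamard-stable $X_1,\dots,X_s$ over a common base, all toric fibre products $X_1^{*a_1}*\cdots*X_s^{*a_s}$ are defined in uniformly bounded degree. They deduced that the Markov degree stays bounded when copies of finitely many graphs are glued along one common subgraph. Their proof uses well-quasi-orders and gives no value for the bound. To my knowledge this is the strongest general result so far.

Rauh and Sullivant had proved a special case [RS1], and $\mu_2(K_{3,n})\le12$ [RS2]. For lower bounds, Develin and Sullivant [DeS] showed that $\mu_2(K_{m,n})\ge2^{m-1}$ for large $n$. They also studied the binary model in which only vertex and edge marginals are fixed, and called its Markov degree the *Markov width*. They conjectured that Markov width is bounded on planar graphs and, as an alternative, that it is a function of treewidth. Král', Norine and Pangrác [KNP] proved that it is at most 4 exactly when the treewidth is at most 2.

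### New results

**Nested products.** Let $T$ be a finite rooted tree with at least one edge, and let $\bar v$ denote the parent of $v$. Nodes with children are *inner*, and the others are *leaves*. Give each node a finite nonempty set $\Sigma_v$, and each non-root node a map $\rho_v:\Sigma_v\to\Sigma_{\bar v}$. Put
$$\Omega=\{(\omega_v)_v:\ \omega_v\in\Sigma_v,\ \rho_v(\omega_v)=\omega_{\bar v}\}.$$
Given a Hadamard-stable $X_\ell\subseteq K^{\Sigma_\ell}$ for each leaf $\ell$, the *nested product* is the Zariski closure of
$$\Big\{\big(\textstyle\prod_\ell p_\ell(\omega_\ell)\big)_{\omega\in\Omega}:\ p_\ell\in X_\ell\Big\}\subseteq K^\Omega .$$
Define
$$r=\max_{v\text{ inner}}|\Sigma_v|,\qquad N=\max_{\ell\text{ leaf}}\ \prod_{v\text{ proper ancestor of }\ell}(|\Sigma_v|+1).$$
If the root is the only inner node, we call $T$ a *star*. The nested product is then exactly the iterated toric fibre product of [DO], with the same $r$.

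**Grain.** We say that $X$ has *grain at most* $\Delta$ if every pair $x\sim y$ is a sum of *pieces* $(x^i,y^i)\in\mathbb N^\Sigma\times\mathbb N^\Sigma$, $0\le i\le m$, such that
$$|x^i|+|y^i|\le\Delta\ \text{ for all } i,\qquad x^0+\sum_{i\in I}x^i\ \sim\ y^0+\sum_{i\in I}y^i\ \text{ for all }I\subseteq\{1,\dots,m\}.\tag{1}$$
This imposes no restriction on the factors. By Lemma 5, every Hadamard-stable $X\subseteq K^n$ whose ideal is generated in degree at most $\delta$ has grain at most $n^3(2\delta)^n$. For toric varieties the grain is bounded by the Graver norm, whatever the dimension.

**Theorem 1.** *Let $\Delta\ge2$ be an integer, and let every $X_\ell$ have grain at most $\Delta$.*

*(a) The ideal of the nested product is generated in degree at most $2^{(4\Delta)^{2rN}}$.*

*(b) If $T$ is a star, it is generated in degree at most $3^{\Delta^r}(4\Delta)^{16r^3}$.*

*(c) If $K$ is infinite, then for all $r\ge1$ and $\Delta\ge2$ some star product of toric varieties of grain at most $\Delta$ needs a generator of degree at least $2^{\lfloor\Delta/2\rfloor^r-1}$.*

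So for fixed $r$ the optimal bound in the theorem of [DO] is $\exp(\Theta(\Delta^r))$. It does not depend on the number of distinct factors.

A graph has *tree-depth* at most $h$ if there is a rooted forest on its vertices, with at most $h$ vertices on each root-to-leaf path, such that every edge of the graph joins an ancestor to a descendant. The glued families of [DO] have bounded tree-depth, but many other families do too. For example, replace each edge of $K_{2,n}$ by $n$ paths of length two. The resulting graphs have tree-depth at most 4, yet deleting boundedly many vertices leaves unbounded components, so [DO] does not cover them.

**Theorem 2.** *Let $d\ge2$, and let $\mu(d,h)$ be the supremum of $\mu_d(G)$ over all graphs of tree-depth at most $h$. Then*
$$\tfrac12\cdot2^{2^{d^{(h-7)(h-8)/2}}}\ \le\ \mu(d,h)\ \le\ 2^{2^{36\,d^{h(h+3)/2}}},$$
*where the lower bound is asserted for $h\ge7$. Hence $\log_d\log_2\log_2\mu(d,h)=h^2/2+O(h)$ as $h\to\infty$.*

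**Theorem 3.** *(a) If $c\ge2$ and $G$ has no cycle longer than $c$, then $\mu_d(G)\le\max(2,\mu(d,c))$.*

*(b) For $d\ge4$ and $n\ge12$, the $n$-cycle satisfies $\mu_d(C_n)\ge3\lfloor n/6\rfloor-1$.*

*Consequently, for each $d\ge4$, a subgraph-closed class of graphs has bounded $\mu_d$ if and only if its cycles have bounded length.*

This equivalence fails for $d=2$, since $\mu_2(C_n)\le4$ [DeS]. I do not know whether it holds for $d=3$. For no $d\ge2$ can tree-depth be replaced by treewidth in Theorem 2:

**Theorem 4.** *For each $k\ge1$ there is a planar graph $G_k$ with $5k+2$ vertices and treewidth at most 3 such that $\mu_d(G_k)\ge2^k$ for all $d\ge2$. Its Markov width is also at least $2^k$. Thus both conjectures of [DeS] above are false.*

### Method and credit

We reduce the upper bounds to a linear system of the kind studied in stochastic integer programming. For such systems, finiteness of Graver norms is due to Hemmecke–Schultz [HS] and Aschenbrenner–Hemmecke [AH], and explicit bounds appear in [Kl, CEPVW, KR]. To obtain the constant $1/2$ in Theorem 2 we prove a sharper multistage bound by duality. The recursion in Lemma 9 is modelled on the tree-fold bound of [EHK].

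Forcing large least common multiples is an idea from the lower bounds in [Kl, HKKLL]. Encoding linear systems by means of zero marginals goes back to De Loera and Onn [DLO]. The vertex $A$ in Sections 5.2 and 5.4 performs a Lawrence lifting.

## 2. Preliminaries

A *circuit* of a rational subspace is a primitive nonzero integer vector in it with minimal support. A sum is *conformal* if no cancellation occurs in any coordinate. The *Graver basis* of a lattice consists of its nonzero elements that are not conformal sums of two nonzero lattice elements. We use the following standard facts (cf. [St, Ch. 4]).

- Every lattice element is a conformal sum of Graver elements.
- Every element of a rational subspace of $\mathbb R^n$ is a conformal nonnegative combination of at most $n$ circuits.
- By Cramer's rule, each circuit of the row space of an integer matrix has a positive multiple in the row lattice whose entries are minors of the matrix, up to sign.
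- The absolute value of a determinant is at most the product of the $\ell_1$-norms of its rows, and likewise of its columns.

**Lemma 5.** *(a) If $x\sim y$ means that $y-x$ lies in a lattice $L$, then the grain is at most the larger of 2 and the largest $\ell_1$-norm of a Graver element of $L$.*

*(b) If the ideal of a Hadamard-stable $X\subseteq K^n$ is generated in degree at most $\delta$, where $n,\delta\ge1$, then $X$ has grain at most $n^3(2\delta)^n$.*

*Proof.* (a) Write $y-x$ as a conformal sum of Graver elements $g$. Use the pieces $(g^-,g^+)$, together with pieces $(e_j,e_j)$ making up the common part $\min(x,y)$. Put $(x^0,y^0)=(0,0)$.

(b) Let $x\sim y$. Join them by moves $u\sim u'$ of degree at most $\delta$, and let $L$ be the lattice generated by the differences $u'-u$ used. Put $Y=\{p\in X:p^x\ne0\}$. All monomials along the chain are nonzero on $Y$. Hence $p^g$ is defined and equals 1 for $g\in L$ and $p\in Y$.

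Each circuit of $\mathbb RL$ has a positive multiple in $L$ of norm at most $n(2\delta)^n$. A Graver element is a conformal combination of at most $n$ such vectors, necessarily with coefficients at most 1. So it has norm at most $n^2(2\delta)^n$.

Split $(x,y)$ into pieces as in (a). For each $j\in\operatorname{supp}(x+y)$ choose a piece involving $j$, taking $(e_j,e_j)$ if $j$ lies in both supports. Merge these at most $n$ pieces into $(x^0,y^0)$. In any subsum $(x',y')$ containing this piece, $x'$ and $y'$ have the same supports as $x$ and $y$. So $p^{x'}=0=p^{y'}$ on $X\setminus Y$. On $Y$ the two monomials agree because $y'-x'\in L$. ∎

Now fix a nested product. For $x\in\mathbb Z^\Omega$, let $x_v\in\mathbb Z^{\Sigma_v}$ be its marginal at $v$. On the parametrisation, the monomial with exponent $x$ equals $\prod_\ell p_\ell^{x_\ell}$. Each $X_\ell$ contains the all-one vector, so
$$x\sim y\iff x_\ell\sim y_\ell\text{ for all leaves }\ell.$$
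Extend $\rho_v$ linearly to $\mathbb Z^{\Sigma_v}\to\mathbb Z^{\Sigma_{\bar v}}$. Call a family $(x_v)_v$ *consistent* if $\rho_vx_v=x_{\bar v}$ for all non-root $v$.

**Lemma 6.** *Every consistent family of nonnegative integer vectors is the family of marginals of some $x\in\mathbb N^\Omega$. Any two such $x$ are joined by moves of degree 2.*

*Proof.* Write $x$ as a list of rows, with one column for each node. Fill in the columns from the root downwards. Among the rows with entry $s$ in column $\bar v$, distribute the elements of $\rho_v^{-1}(s)$ with the multiplicities given by $x_v$. Consistency makes this possible.

Given two such lists, order the rows so that the root columns agree, and again proceed downwards. If the columns at $\bar v$ agree, those at $v$ differ by a product of transpositions of rows having the same entry at $\bar v$. For each transposition, exchange the entries of the two rows at $v$ and at all its descendants. This move has degree 2, preserves all marginals, and leaves the columns already treated unchanged. ∎

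**Lemma 7.** *Let $x\in\mathbb N^\Omega$, let $k\ge1$, and let $(\delta_v)$ be a consistent integer family. Suppose that each leaf has a move $a_\ell\sim a_\ell+\delta_\ell$ of degree at most $k$ with $a_\ell\le x_\ell$. Then moves of degree at most $kN$ join $x$ to some $x'$ with $x'_v=x_v+\delta_v$ for all $v$.*

*Proof.* Working upwards, define $a_v$ for inner $v$ as the coordinatewise maximum of $\rho_wa_w$ over the children $w$ of $v$. Then $a_v\le x_v$ and $|a_v|\le|\Sigma_v|\max_w|a_w|$. Hence $|a_{\rm root}|\le k(N-1)$.

Put $u_{\rm root}=a_{\rm root}$. Working downwards, choose integer vectors $u_w$ with $a_w\le u_w\le x_w$ and $\rho_wu_w=u_{\bar w}$. This can be done on each fibre of $\rho_w$, because $\rho_wa_w\le u_{\bar w}\le\rho_wx_w$.

The families $(u_v)$, $(u_v+\delta_v)$ and $(x_v-u_v)$ are consistent. They are nonnegative at the leaves, hence everywhere. Realise them by $u,u',u''\in\mathbb N^\Omega$. Since $u_\ell\ge a_\ell$, we have $u\sim u'$, and this move has degree at most $k(N-1)+k$. By Lemma 6, moves of degree 2 join $x$ to $u+u''$. Take $x'=u'+u''$. ∎

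## 3. Circuits of tree-shaped systems

The next lemma does not involve the ambient dimension. This is why our bounds do not depend on the number of factors.

**Lemma 8.** *Let $L$ be a rational subspace such that all circuits of $L^\perp$ have $\ell_1$-norm at most an integer $H\ge1$.*

*(a) Any two nonzero entries of a circuit of $L$ have ratio $\pm a/b$ with integers $1\le a,b\le H$. Every nonzero entry of a circuit of $L$ divides $\Lambda(H)$.*

*(b) Let $\kappa\ge1$ bound the $\ell_\infty$-norms of the circuits of $L$. If $z\in L$ and $\|z\|_\infty>\kappa H$, then $L$ has a circuit $g$ with $0<g_i/z_i<1$ for all $i\in\operatorname{supp}g$.*

*Proof.* (a) Let $g$ be a circuit of $L$, and let $i\ne j$ lie in its support. The vectors of $L$ vanishing outside $\operatorname{supp}g$ are the multiples of $g$. Taking orthogonal complements gives
$$g_je_i-g_ie_j\in L^\perp+\operatorname{span}(e_k:k\notin\operatorname{supp}g).$$
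So some vector of $L^\perp$ has support meeting $\operatorname{supp}g$ in exactly $\{i,j\}$. In a conformal decomposition of it, choose a circuit $c$ with $c_i\ne0$. Then $c_ig_i+c_jg_j=0$, which proves the first claim. It follows that $g_i$ divides $\Lambda(H)g_j$ for every $j$. Since $g$ is primitive, $g_i$ divides $\Lambda(H)$.

(b) Changing signs of coordinates, assume $z\ge0$. Put $S=\{i:z_i\le\kappa\}$, and choose $j$ with $z_j>\kappa H$. Suppose some $y\in L$ satisfies $y\ge0$, $y_j>0$ and $y|_S=0$. Then any circuit in a conformal decomposition of $y$ has the required property.

Otherwise Farkas' lemma gives $c\in L^\perp$ with $c_j>0$ and $c_i\ge0$ for all $i\notin S$. By conformal decomposition we may take $c$ to be a circuit. From $c\cdot z=0$ we get
$$z_j\le c_jz_j\le\sum_{i\in S}|c_i|z_i\le\kappa H,$$
a contradiction. ∎

For each leaf $\ell$, let $B_\ell$ be an integer matrix with row set $\Sigma_{\bar\ell}$ and column set $E_\ell$. Assume that all its columns have $\ell_1$-norm at most $\Delta$ and that $|E_\ell|\le(2\Delta+1)^r+1$. Since $\Delta\ge2$,
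$$r+|E_\ell|\le\Delta^r+(3\Delta)^r\le(4\Delta)^r.\tag{2}$$
For inner $v$ put $E_v=\Sigma_v$, and $B_v=\rho_v$ unless $v$ is the root. Define
$$L=\Big\{z\in\bigoplus_v\mathbb R^{E_v}:\ z_{\bar v}-B_vz_v=0\text{ for all non-root }v\Big\},\qquad H=\tfrac14(4\Delta)^{2rN}.\tag{3}$$

**Lemma 9.** *Every circuit of $L^\perp$ has $\ell_1$-norm at most $H$.*

*Proof.* Call the coefficient vectors of the equations $z_{\bar v}-B_vz_v=0$ the *rows of $v$*. The root has none. Let $R_v$ be the span of the rows of $v$ and of all its descendants, so that $R_{\rm root}=L^\perp$.

Put $N_\ell=1$ for leaves. For inner $v$ put $N_v=(|\Sigma_v|+1)\max_wN_w$, where $w$ runs over the children of $v$. Then $N_{\rm root}=N$. We prove by induction that circuits of $R_v$ have norm at most $H_v=\frac14(4\Delta)^{2rN_v}$.

For a leaf, $R_\ell$ is the row space of $[\,I\mid-B_\ell\,]$, whose minors have absolute value at most $\Delta^r$. By (2), its circuits have norm at most $(4\Delta)^r\Delta^r\le H_\ell$.

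Let $v$ be inner, and put $n=|\Sigma_v|$ and $M=\max_wH_w$. Write a circuit of $R_v$ as $c=c'+\sum_wc^w$, where $c^w\in R_w$ and $c'$ is a combination of rows of $v$. Outside $E_v$ these summands have disjoint supports, and so do the individual rows of $v$. Decompose each $c^w$ conformally into circuits of $R_w$.

It follows that $c$ lies in the span of linearly independent vectors $g^1,\dots,g^m$, each supported in $E_v\cup\operatorname{supp}c$, and each either a row of $v$ or a circuit of some $R_w$. Since $c$ is a circuit, the combinations of the $g^i$ that vanish on $E_v\setminus\operatorname{supp}c$ are exactly the multiples of $c$. So the restrictions of the $g^i$ to this set have rank $m-1\le n$. By Cramer's rule, a nonzero multiple of $c$ equals $\sum a_ig^i$ with integers $a_i$ satisfying $|a_i|\le\prod_{j\ne i}|g^j|$.

The row of $v$ indexed by $s\in\Sigma_{\bar v}$ has norm $1+|\rho_v^{-1}(s)|$, and the product of all these norms is at most $2^n$. Therefore
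$$|c|\le m\prod_j|g^j|\le(n+1)2^nM^{n+1}\le\tfrac14(4M)^{n+1}=H_v.\qquad∎$$

**Lemma 10.** *The circuits of $L$ have $\ell_\infty$-norm at most $3^H$. If $T$ is a star, they have $\ell_\infty$-norm at most $3^{\Delta^r}H^r$.*

*Proof.* The first claim follows from Lemmas 8(a) and 9. Let $T$ be a star and $g$ a circuit. If $g_{\rm root}=0$, then $g$ is a circuit of a single $\ker B_\ell$, and Cramer's rule gives $\|g\|_\infty\le\Delta^r\le H$.

Otherwise write $g_{\rm root}=tp$ with $p$ primitive and $t$ a positive integer. By minimality of the support, the columns of $B_\ell$ indexed by $\operatorname{supp}g_\ell$ are independent. Cramer's rule applied to $B_\ell(g_\ell/t)=p$ shows that $\Lambda(\Delta^r)g/t$ is integral. Since $g$ is primitive, $t$ divides $\Lambda(\Delta^r)$.

Fix $i$ with $p_i\ne0$. By Lemma 8(a), for each $j\ne i$ there is an integer $1\le a_j\le H$ such that $p_i$ divides $a_jp_j$. Since $p$ is primitive, $p_i$ divides $\prod_{j\ne i}a_j$, so $|p_i|\le H^{r-1}$. By Lemma 8(a) again, $\|g\|_\infty\le Ht|p_i|\le3^{\Delta^r}H^r$. ∎

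## 4. Upper bounds

### Proof of Theorem 1(a) and (b)

Let $\kappa$ be the applicable bound from Lemma 10. We show that moves of degree at most $\kappa H^3$ join any $x\sim y$ in $\mathbb N^\Omega$. This suffices. In case (a), $3^HH^3\le9^H\le2^{4H}$. In case (b), $N=r+1$ and $H^{r+3}\le(4\Delta)^{16r^3}$.

For each leaf write
$$(x_\ell,y_\ell)=(w_\ell,w_\ell)+\sum_{i=0}^{m_\ell}(x^i_\ell,y^i_\ell),\tag{4}$$
with $w_\ell\in\mathbb N^{\Sigma_\ell}$ and pieces satisfying (1). Such an expression exists with $w_\ell=0$. We use induction on $\sum_\ell m_\ell$.

Let $B_\ell$ have a distinguished column $\rho_\ell(y^0_\ell-x^0_\ell)$, and one further column for each distinct value of $\rho_\ell(y^i_\ell-x^i_\ell)$ with $i\ge1$. These matrices satisfy the assumptions of Section 3. Let $z_\ell$ have entry 1 at the distinguished column. At each other column, let its entry be the number of $i\ge1$ giving that value. For inner $v$ put $z_v=y_v-x_v$. Then $z$ lies in the space $L$ of (3).

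*Case 1: $\|z\|_\infty\le\kappa H$.* By (2), each leaf has at most $\kappa H(4\Delta)^r$ pieces. So the move $\sum_ix^i_\ell\sim\sum_iy^i_\ell$ has degree at most $\kappa H(4\Delta)^r\Delta\le\kappa H^2$. Apply Lemma 7 with $\delta_v=y_v-x_v$, and then Lemma 6. This joins $x$ to $y$ by moves of degree at most $\kappa H^2N\le\kappa H^3$.

*Case 2: $\|z\|_\infty>\kappa H$.* Take a circuit $g$ as in Lemma 8(b). Then $0\le g_\ell\le z_\ell$. Moreover $g_\ell$ vanishes at the distinguished column, because $z_\ell$ equals 1 there. Choose $I_\ell\subseteq\{1,\dots,m_\ell\}$ containing, for each other column, as many pieces with that value as $g_\ell$ prescribes. An element of $L$ is determined by its leaf coordinates, so some $I_\ell$ is nonempty.

Put $\delta_v=g_v$ for inner $v$, and
$$\delta_\ell=\sum_{i\in I_\ell}(y^i_\ell-x^i_\ell),\qquad a_\ell=x^0_\ell+\sum_{i\in I_\ell}x^i_\ell\le x_\ell .$$
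The family $(\delta_v)$ is consistent. Applying (1) to $I_\ell$ and then to $\emptyset$ gives
$$a_\ell\ \sim\ y^0_\ell+\sum_{i\in I_\ell}y^i_\ell\ \sim\ x^0_\ell+\sum_{i\in I_\ell}y^i_\ell\ =\ a_\ell+\delta_\ell .$$
This move has degree at most $\kappa(4\Delta)^r\Delta\le\kappa H^2$. By Lemma 7, moves of degree at most $\kappa H^3$ join $x$ to some $x'$ with $x'_\ell=x_\ell+\delta_\ell$.

The pair $(x',y)$ has an expression (4) with fewer pieces: delete the pieces in $I_\ell$, and add $\sum_{i\in I_\ell}y^i_\ell$ to $w_\ell$. Induction finishes the proof. ∎

### Proof of the upper bound in Theorem 2

Take a forest witnessing tree-depth at most $h$, and add a common root whose set $\Sigma$ is a singleton. For a vertex $v$ of $G$, let $\Sigma_v$ be the set of joint states of $v$ and its ancestors in the forest, and let $\rho_v$ be restriction.

Every nonempty clique $C$ lies on a root-to-leaf path. Attach a new leaf $\ell$ to its lowest vertex $v$, with $\Sigma_\ell=\Sigma_v$ and $\rho_\ell$ the identity. Let $X_\ell\subseteq\mathbb C^{\Sigma_\ell}$ be the space of functions that depend only on the state of $C$. Its relation $\sim$ is equality of $C$-marginals. It has grain at most 2, with pieces $(e_s,e_{s'})$ where $s|_C=s'|_C$.

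The nested product is the graphical model of $G$. We have $r\le d^h$ and
$$N\le\prod_{i=0}^h(d^i+1)\le6\,d^{h(h+1)/2}.$$
Since $(4\Delta)^{2rN}=2^{6rN}$ for $\Delta=2$, Theorem 1(a) gives the bound. ∎

The same proof applies to any hierarchical model whose faces are cliques of $G$, with at most $d$ states at each vertex.

### Proof of Theorem 3(a)

We use two published results. First, the tree-depth of a 2-connected graph is at most the length of its longest cycle [BJMMSS]. Second, if $G$ is the union of induced subgraphs $G_1,G_2$ meeting in a possibly empty clique, then $\mu_d(G)\le\max(2,\mu_d(G_1),\mu_d(G_2))$ [DoS]. By the first, every block of $G$ has tree-depth at most $c$. Apply the second repeatedly to the block decomposition. ∎

## 5. Lower bounds

### 5.1. Proof of Theorem 1(c)

Let the root set be $\{1,\dots,r\}$. To an integer matrix $C$ with $r$ rows and nonzero columns of norm at most $\Delta$ we attach a toric factor, as follows.

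For each column $c$ and each $i$, put $|c_i|$ new elements into $\Sigma_\ell$ lying over $i$. Let $g_c$ have entry $\operatorname{sign}(c_i)$ on these elements, and 0 on all elements not created for $c$. Add $r$ further elements to make $\rho_\ell$ surjective. The vectors $g_c$ have disjoint supports and entries in $\{0,\pm1\}$. So they span a saturated lattice with Graver basis $\{\pm g_c\}$. Its toric variety has grain at most $\Delta$, and $\rho_\ell$ maps the lattice onto the column lattice of $C$.

Put $b=\lfloor\Delta/2\rfloor$. For $1\le M\le b^r$, write $M=\sum_{j=1}^rm_jb^{j-1}$ with $0\le m_j<b$ for $j<r$ and $0\le m_r\le b$. Define the $r\times r$ matrix $C_M$ by
$$C_M\lambda=\Big(\lambda_2-b\lambda_1,\ \dots,\ \lambda_r-b\lambda_{r-1},\ \sum_jm_j\lambda_j\Big).$$
Its columns are nonzero and have norm at most $2b$. Its column lattice contains $te_r$ if and only if $M$ divides $t$.

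Take one factor for each $C_M$, and one for the single column $e_r$. Every move of the product changes the root marginal by a multiple of $\Lambda(b^r)e_r$.

In each leaf lattice choose $\delta_\ell$ mapping to $\Lambda(b^r)e_r$. By surjectivity of the $\rho_\ell$, there are $x_\ell\ge\delta_\ell^-$ with a common image at the root. Lemma 6 gives $x\sim y$ with leaf marginals $x_\ell$ and $x_\ell+\delta_\ell$. Any sequence of moves from $x$ to $y$ changes the root marginal at some step. That move has degree at least $\Lambda(b^r)\ge2^{b^r-1}$. ∎

### 5.2. Proof of the lower bound in Theorem 2

A *system of depth $m$* consists of a rooted tree $W$ whose nodes have depth at most $m$, together with unknowns and equations. The root has depth 0 and owns no unknowns. A node at depth $i\ge1$ owns at most $d^{i-1}$ unknowns. Each equation has the form $\sum_{\alpha\in U}\xi_\alpha=0$, where every unknown in the set $U$ is owned by a node $w_U$ or by its parent.

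**Lemma 11.** *Suppose that a system of depth $m$ has an integer solution with $\xi_0\ne0$, and that all such solutions satisfy $|\xi_0|\ge B$. Then $\mu(d,m+3)\ge B$.*

*Proof.* Form $G$ as follows. Join every ancestor–descendant pair of $W$. For each equation $U$, add a vertex $t_U$ adjacent to $w_U$ and all its ancestors. Add a vertex $A$ adjacent exactly to the vertices $t_U$. Placing $A$ above $W$ and $t_U$ below $w_U$ shows that $G$ has tree-depth at most $m+3$.

Label the unknowns of a node $w$ at depth $i$ by distinct joint states of the $i-1$ nodes strictly between the root and $w$. For such an unknown $\alpha$, let $F_\alpha$ be the set of joint states of $W$ in which:

- the root has state $i\bmod2$;
- the intermediate nodes show the label of $\alpha$;
- $w$ has state 1.

For each equation $U$, the sets $F_\alpha$ with $\alpha\in U$ are pairwise disjoint. Let $F_U$ be their union.

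The indicator functions of all the $F_\alpha$, together with the constant function 1, are linearly independent. Indeed, suppose a linear combination involves some $F_\alpha$, and choose such an $\alpha$ whose owner $w$ is deepest. Take a state in $F_\alpha$ and change the state of $w$ to 0. This changes the value of the combination by exactly the coefficient of $F_\alpha$, so the combination is not zero.

Call a state $\omega$ of $G$ *good* if, for all $U$, $\omega_{t_U}$ is 1 when $\omega|_W\in F_U$ and 0 otherwise. Each of these conditions involves one clique. So if one table in a fibre is supported on good states, all tables in it are.

For a move within such a fibre, let $\xi_\alpha$ be the change in the number of entries $\omega$ with $\omega_A=1$ and $\omega|_W\in F_\alpha$. The marginal on the edge $At_U$ is fixed, so $\sum_{\alpha\in U}\xi_\alpha=0$. Thus $\xi$ is an integer solution, and the move has degree at least $|\xi_0|$.

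It remains to find a fibre in which some move must have $\xi_0\ne0$. Take a solution $\xi$ with $\xi_0\neq0$. By linear independence, after scaling $\xi$ there is an integer function $f$ on the states of $W$ with total sum 0 and with sum $\xi_\alpha$ on each $F_\alpha$. For good $\omega$ put $z(\omega)=f(\omega|_W)$ if $\omega_A=1$, and $z(\omega)=-f(\omega|_W)$ if $\omega_A=0$. Put $z=0$ elsewhere.

The marginals of $z$ on cliques avoiding $A$ vanish by cancellation. Those on the edges $At_U$ vanish because $f$ sums to zero on $F_U$ and on its complement. No larger clique contains $A$. So $z^+\sim z^-$. Every sequence of moves between them contains a move with $\xi_0\ne0$, which has degree at least $B$. ∎

Let $m=h-3\ge4$. A relation $\eta=\xi_1+\dots+\xi_k$ among distinct unknowns of a node and its parent costs one auxiliary unknown $\nu$ at that node: impose $\nu+\eta=0$ and $\nu+\xi_1+\dots+\xi_k=0$. Define
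$$b_m=2,\qquad b_i=b_{i+1}^{\,d^{i-4}}\quad(4\le i<m).$$

*Claim.* Let $4\le i\le m$ and $0\le M\le b_i$, and let $\xi,\eta$ be distinct unknowns of a node at depth $i-1$. We can attach a subtree to this node, within depth $m$, whose equations are solvable in integers exactly when the integers $\xi,\eta$ satisfy $\eta=M\xi$.

We use downward induction on $i$. For $i=m$, impose $\eta=0$, or $\eta=\xi$, or the pair $\xi'=\xi$ and $\eta=\xi+\xi'$. This needs at most three new unknowns.

For $i<m$, put $k=d^{i-4}$ and $b=b_{i+1}$, and write $M=\sum_{j=1}^km_jb^{k-j}$ with $0\le m_j\le b$. At a new node of depth $i$ impose Horner's scheme:
$$\xi'=\xi,\quad\eta_0=0,\quad p_j=b\eta_{j-1},\quad q_j=m_j\xi',\quad\eta_j=p_j+q_j\quad(1\le j\le k),\quad\eta=\eta_k.$$
The multiplications are imposed by subtrees, using the induction hypothesis. The new node owns $3k+2$ named unknowns and $k+2$ auxiliary ones. Since $4k+4\le8k\le d^{i-1}$, the claim follows.

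Now start with a path from the root to a node of depth 2 owning $\xi_0$. For each $1\le M\le b_4$, give this node a child owning $\xi_M$, $\eta_M$ and one auxiliary unknown. Impose $\eta_M=\xi_0$ and, by the claim, $\eta_M=M\xi_M$. The values of $\xi_0$ in integer solutions are exactly the multiples of $\Lambda(b_4)$. Since $b_4=2^{d^{(m-4)(m-5)/2}}$, Lemma 11 gives $\mu(d,h)\ge2^{b_4-1}$, which is the stated bound. ∎

### 5.3. Proof of Theorem 3(b)

First let $n=m+2$ with $m\equiv4\pmod6$ and $m\ge10$. Number the vertices $0,\dots,m+1$ and use the four states $\mathbb Z/3\cup\{*\}$. Joint states are words, and integer letters are read modulo 3. Define the following words.

| Word | Letters | Positions of stars |
|---|---|---|
| $P_t$ | $t,\dots,t,\,*,\,t-1,\dots,t-1$ | $t$ |
| $Q_t$ | $t,\dots,t,\,*,\,t-1,\,*,\,t+1,\dots,t+1$ | $t,\ t+2$ |
| $S_t$ | $t,\dots,t,\,*,*,*,\,t+1,\dots,t+1$ | $t,\ t+1,\ t+2$ |
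| $R_0$ | $*,*,\,0,\dots,0,\,*,*,*$ | $0,\ 1,\ m-1,\ m,\ m+1$ |
| $R_1$ | $*,*,*,\,1,\dots,1,\,*,*$ | $0,\ 1,\ 2,\ m,\ m+1$ |

Consider the tables
$$x=R_0+Q_2+(S_1+S_3+\dots+S_{m-3})+(P_6+P_8+\dots+P_m),$$
$$y=R_1+Q_1+(S_2+S_4+\dots+S_{m-2})+(P_5+P_7+\dots+P_{m-1}).$$

**They lie in one fibre.** The *type* of a word is the pair of its first and last letters. The words $R_0,Q_2,S_1$ have the same types as $R_1,S_2,Q_1$, respectively. In each table, the remaining $S$-words number $(m-4)/2$, a multiple of 3, and their indices are equidistributed modulo 3. The same holds for the $P$-words. So the marginals on the edge $\{m+1,0\}$ agree.

On the path $0,\dots,m+1$, both tables have the following transitions, since $m\equiv1\pmod3$:

1. On each edge, $(*,*)$ occurs exactly once.
2. For each $1\le t\le m$, there is exactly one *entrance* $(t,*)$ at positions $(t-1,t)$, and exactly one *exit* $(*,t-1)$ at positions $(t,t+1)$.
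3. Every other transition is $(j,j)$ with $j\in\mathbb Z/3$.

The marginals at vertex 0 agree. By induction along the path, the numbers of transitions $(j,j)$ agree as well. Hence $x\sim y$, and every table in their fibre satisfies 1–3.

**A cost function.** Define the *cost* of a word as the number of its transitions $(*,*)$ on the path plus twice the number of its entrances. The total cost is constant on the fibre.

Consider a word in any table of the fibre. A maximal run of stars on positions $[a,b]\subseteq[1,m]$ is preceded by the letter $a$ and followed by the letter $b-1$. It costs $b-a+2$, which is at least 2 and is congruent modulo 3 to the change of letter. The word has one of three kinds of type.

- *Type $(j,j-1)$.* The cost is at least 2. In case of equality the word has no transition $(*,*)$.
- *Type $(j,j+1)$.* The cost is at least 2 and congruent to 1, hence at least 4. In case of equality the word either has two isolated stars or is some $S_t$.
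- *Type $(*,*)$.* The all-star word costs $m+1>5$. Any other word has a first run $[0,a]$ with $a\ge1$ and a last run $[b,m+1]$ with $b\le m$. Together these cost $a+m+3-b\ge4$. The runs between them have total cost congruent to $b-(a-1)$. So the cost is congruent to $m+4\equiv2$, and is at least 5. Equality leaves no room for a middle run and forces $(a,b)=(1,m-1)$ or $(2,m)$. The word is then $R_0$ or $R_1$.

Every word of $x$ attains the bound for its type. The types and the total cost are fixed, so every word of every table in the fibre attains its bound.

**Conclusion.** Each table in the fibre therefore contains exactly one of $R_0,R_1$. By property 1, its $S$-words tile the path edges not covered by the star runs of that word. So its $S$-words are exactly $S_1,S_3,\dots,S_{m-3}$ if it contains $R_0$, and exactly $S_2,S_4,\dots,S_{m-2}$ if it contains $R_1$. Any sequence of moves from $x$ to $y$ passes at some step from the first kind of table to the second. That move removes at least $1+(m-2)/2=n/2-1$ words.

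For general $n\ge12$, use the construction of length $6\lfloor n/6\rfloor$ and pad each word by repeating its last letter. The new edge marginals force the same repetition throughout the fibre, so the argument is unchanged. If $d>4$, the additional states have marginal zero and never occur. ∎

### 5.4. Proof of Theorem 4

The vertices of $G_k$ are $A$, $a_0,\dots,a_k$, and $b_i,c_i,p_i,q_i$ for $1\le i\le k$. For each $i$, take the edges of the three triangles
$$\{a_{i-1},b_i,p_i\},\qquad\{b_i,c_i,q_i\},\qquad\{c_i,a_{i-1},a_i\},\tag{5}$$
and the edges $Ap_i$ and $Aq_i$. The graph $G_k-A$ is a chain of triangulated hexagons $a_{i-1}p_ib_iq_ic_ia_i$ joined at cut vertices. It is outerplanar, so $G_k$ is planar and has treewidth at most 3.

Call a state *good* if it is binary and each triangle in (5) contains exactly one 1. On the $i$th hexagon there are four good states, whose sets of 1s are
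$$\{a_{i-1},q_i\},\quad\{b_i,a_i\},\quad\{c_i,p_i\},\quad\{p_i,q_i,a_i\}.$$
Give them the weights $(-2)^{i-1}(1,-1,1,-1)$. The total weight is 0. The events that $p_i$, $q_i$, $a_{i-1}$, $a_i$ have state 1 have weights $0$, $0$, $(-2)^{i-1}$, $(-2)^i$, respectively. So consecutive hexagons have equal marginals at their common vertex.

These signed tables can be glued, one hexagon at a time. Let $f_1,f_2$ be signed tables on the good states of the two sides of a cut vertex, with common marginal $\varphi$ there. For $j=0,1$, choose good states $\sigma_j,\tau_j$ of the two sides with value $j$ at the cut vertex. They exist by the list above. Writing $j(\cdot)$ for the value at the cut vertex, the signed table
$$\sum_\sigma f_1(\sigma)\,e_{(\sigma,\tau_{j(\sigma)})}+\sum_\tau f_2(\tau)\,e_{(\sigma_{j(\tau)},\tau)}-\sum_j\varphi(j)\,e_{(\sigma_j,\tau_j)}$$
has marginals $f_1$ and $f_2$. We obtain an integer function $f$ on the good states of $G_k-A$ with the prescribed marginals on all hexagons.

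Let $z$ equal $f$ where $\omega_A=1$, equal $-f$ where $\omega_A=0$, and vanish elsewhere. The maximal cliques containing $A$ are the edges $Ap_i$ and $Aq_i$, so all clique marginals of $z$ vanish. Thus $z^+$ and $z^-$ lie in one fibre, both for clique marginals and for edge marginals.

Every table $x$ in either fibre is supported on good states. Indeed, the vertex marginals force binary states. For each triangle $\{u,v,w\}$ in (5), the sum $\sum_\omega x(\omega)(\omega_u+\omega_v+\omega_w-1)^2$ is determined by the edge marginals, so it is zero.

For a move in the fibre, let $\xi(v)$ be the change in the number of entries with $\omega_A=\omega_v=1$. The edge marginals give $\xi(p_i)=\xi(q_i)=0$. The sum of $\xi$ over a triangle in (5) is the change in the number of entries with $\omega_A=1$, which is zero. Hence
$$\xi(b_i)=-\xi(a_{i-1}),\qquad\xi(c_i)=\xi(a_{i-1}),\qquad\xi(a_i)=-2\xi(a_{i-1}).$$
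Along any sequence of moves from $z^-$ to $z^+$, the values $\xi(a_0)$ sum to 1. So some move has $\xi(a_0)\ne0$, and its degree is at least $|\xi(a_k)|\ge2^k$. ∎

## References

- [AH] M. Aschenbrenner, R. Hemmecke, Finiteness theorems in stochastic integer programming, *Found. Comput. Math.* 7 (2007).
- [BJMMSS] M. Briański, G. Joret, K. Majewski, P. Micek, M. Seweryn, R. Sharma, Treedepth vs circumference, *Combinatorica* 43 (2023).
- [CEPVW] J. Cslovjecsek, F. Eisenbrand, M. Pilipczuk, M. Venzin, R. Weismantel, Efficient sequential and parallel algorithms for multistage stochastic integer programming using proximity, arXiv:2012.11742.
- [DeS] M. Develin, S. Sullivant, Markov bases of binary graph models, *Ann. Comb.* 7 (2003); arXiv:math/0308280.
- [DLO] J. De Loera, S. Onn, Markov bases of three-way tables are arbitrarily complicated, *J. Symbolic Comput.* 41 (2006).
- [DO] J. Draisma, F. Oosterhof, Markov random fields and iterated toric fibre products, *Adv. Appl. Math.* 97 (2018); arXiv:1612.06737.
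- [DoS] A. Dobra, S. Sullivant, A divide-and-conquer algorithm for generating Markov bases of multi-way tables, *Comput. Statist.* 19 (2004).
- [EHK] F. Eisenbrand, C. Hunkenschröder, K.-M. Klein, Faster algorithms for integer programs with block structure, arXiv:1802.06289.
- [Fa] B. Farhi, An identity involving the least common multiple of binomial coefficients and its application, *Amer. Math. Monthly* 116 (2009).
- [Ha] D. Hanson, On the product of the primes, *Canad. Math. Bull.* 15 (1972).
- [HKKLL] C. Hunkenschröder, K.-M. Klein, M. Koutecký, A. Lassota, A. Levin, Tight lower bounds for block-structured integer programs, arXiv:2402.17290.
- [HS] R. Hemmecke, R. Schultz, Decomposition of test sets in stochastic integer programming, *Math. Program.* 94 (2003).
- [Kl] K.-M. Klein, About the complexity of two-stage stochastic IPs, *Math. Program.* 192 (2022).
- [KNP] D. Král', S. Norine, O. Pangrác, Markov bases of binary graph models of $K_4$-minor free graphs, arXiv:0810.1979.
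- [KR] K.-M. Klein, J. Reuter, Collapsing the tower: on the complexity of multistage stochastic IPs, arXiv:2110.12743.
- [RS1] J. Rauh, S. Sullivant, Lifting Markov bases and higher codimension toric fiber products, *J. Symbolic Comput.* 74 (2016).
- [RS2] J. Rauh, S. Sullivant, The Markov basis of $K_{3,N}$, arXiv:1406.5936.
- [St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, AMS, 1996.
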